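\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\on}{\overline{n}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}[theo]{Assumptions}

\begin{document}
\title{A Short Proof of Convergence to Equilibrium\\ for Age and Trait Structured Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a logistic selection-mutation equation with age structure. Roget proved that it has a stationary measure in the supercritical case, and that a stationary measure with a continuous density attracts every non-zero solution in total variation. We give short, self-contained proofs of both results. The first rests on the convexity of a spectral radius. The second rests on one balance identity, applied to the deviation from equilibrium and to a positive majorant of it. The proofs need fewer assumptions and give an exponential rate of convergence.
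\end{abstract}

\section{Preliminaries and Main Results}
\subsection{Introduction}
We are interested in the fate of a population in which each individual carries an age $a\in\R_+$ and a trait $x\in\cS\subset\R^d$. Individuals reproduce at rate $B(x,a)$. They die at rate $D(x,a)$ plus $c$ times the size of the population. A newborn keeps the trait of its parent with probability $1-p$, and otherwise receives a trait drawn from $k(x,a,y)dy$. A large population of this kind is described \cite{Tran} by
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t n_t+\partial_a n_t=-\Big(D+c\displaystyle\int_{\cS\times\R_+}n_t\Big)n_t,\\[2mm]
n_t(x,0)=\cF[n_t](x),
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:F}
\cF[n](x)=(1-p)\int_{\R_+}B(x,a)n(x,a)da+p\int_{\cS\times\R_+}B(y,a)k(y,a,x)n(y,a)dyda.
\end{equation}
The stationary problem for $p=1$ was treated in \cite{CP}, and the model without age in \cite{BCL}. For $p<1$, clonal births make the next generation operator non-compact, and equilibria can be singular. Roget \cite{Roget} proved that a stationary measure exists in the supercritical case, and that it is globally attractive if it has a continuous density.

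The proof in \cite{Roget} has two long parts. The first locates the Malthusian parameter, by means of the essential spectrum, irreducibility and the perturbation theory of simple eigenvalues. The second proves an entropy inequality for smooth solutions and extends it to measures as in \cite{GW}. This takes a regularisation of the data, a stability theorem for Lipschitz coefficients \cite{CCC} and a continuity theorem of Reshetnyak type.

We replace the first part by H\"older's inequality. The argument is Kingman's \cite{Kingman}. It was extended to operators by Kato \cite{Kato} and has been used for age structured models, for instance in \cite{DKR}. In the second part we keep two classical ideas that are also used in \cite{Roget}: a change of unknown which makes the equation linear, and Perthame's subtraction of a conserved quantity from the birth term \cite[Chapter 3]{Perthame}. The simplification comes from never differentiating the absolute value of a solution. We differentiate the weighted mass of a positive majorant, which obeys a linear identity valid for all measures. No approximation is then needed.

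Section 2 contains two lemmas on positive operators. Section 3 deals with the linear dynamics. The theorems are proved in Section 4, and Section 5 compares the method with other approaches.

\paragraph{Notations.} We set $X=\cS\times\R_+$. We write $\cM(Y)$ for the finite signed Borel measures on $Y$, $\cM^+(Y)$ for the non-negative ones, and $\langle\nu,f\rangle=\int f\,d\nu$. The total variation norm is $\|\nu\|=|\nu|(Y)$, and $\Leb$ is the Lebesgue measure on $\cS$. The space $C_b^{0,1}$ consists of the functions $f(x,a)$ such that $f$ and $\partial_af$ are bounded and continuous. The space $C_b^{1,0,1}$ consists of the functions $f_s(x,a)$, $s\ge0$, such that $f$, $\partial_sf$ and $\partial_af$ are bounded and continuous.

\subsection{Preliminaries}
The following conditions are in force throughout the paper.
\begin{hypo}\label{hyp}
The set $\cS$ is the closure of a non-empty bounded open subset of $\R^d$. The functions $B$, $D$ and $k$ are non-negative, bounded and continuous, with $D\ge\underline D>0$. Finally, $0<p<1$ and $c>0$.
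\end{hypo}

\paragraph{Solutions.} For a bounded Borel function $g$ on $\cS$, let
\[
\cG[g](x,a)=B(x,a)\Big((1-p)g(x)+p\int_\cS g(y)k(x,a,y)dy\Big).
\]
The formula $\langle\cF[\nu],g\rangle=\langle\nu,\cG[g]\rangle$ extends \eqref{eq:F} to a positive operator $\cF:\cM(X)\to\cM(\cS)$. A \emph{solution} of \eqref{eq:pde} is a weakly continuous family $(n_t)_{t\ge0}$ in $\cM^+(X)$ such that, for all $f\in C_b^{1,0,1}$ and $t\ge0$,
\begin{equation}\label{eq:weak}
\langle n_t,f_t\rangle=\langle n_0,f_0\rangle+\int_0^t\big\langle n_s,\ \partial_sf_s+\partial_af_s-(D+c\|n_s\|)f_s+\cG[f_s(\cdot,0)]\big\rangle ds.
\end{equation}
It is enough that $f$ be defined for $s\in[0,t]$, since one can extend it by $f_{t+s}=2f_t-f_{t-s}$ and cut it off. Well-posedness is studied in \cite{Tran,CCC}. We do not use it, because our argument applies to any given solution.

A \emph{stationary measure} is a non-zero $\on\in\cM^+(X)$ such that
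\begin{equation}\label{eq:stat}
\big\langle\on,\ \partial_af-(D+c\|\on\|)f+\cG[f(\cdot,0)]\big\rangle=0\qquad\text{for all }f\in C_b^{0,1}.
\end{equation}
Applying \eqref{eq:stat} to each $f_s$ shows that the constant family $n_t=\on$ is then a solution.

\subsection{Main Results}
For $\lambda>-\underline D$, put $R_\lambda(x,a)=\exp\big(-\lambda a-\int_0^aD(x,\alpha)d\alpha\big)$ and
\[
r_\lambda(x)=(1-p)\int_0^\infty B(x,a)R_\lambda(x,a)da,\qquad
K_\lambda(x,y)=p\int_0^\infty B(x,a)k(x,a,y)R_\lambda(x,a)da.
\]
These functions are continuous by dominated convergence. For $\mu\in\cM(\cS)$, we abbreviate $\mu(dx)R_\lambda(x,a)da$ to $\mu R_\lambda$. The next generation operator on $\cM(\cS)$ is
\begin{equation}\label{eq:T}
T_\lambda\mu=\cF[\mu R_\lambda]=r_\lambda\mu+\Big(\int_\cS K_\lambda(y,x)\mu(dy)\Big)dx.
\end{equation}
It is called $\tilde r_\lambda+\tilde J_\lambda$ in \cite{Roget}. The letter $\rho$ denotes the spectral radius.

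\begin{theo}\label{th:stat}
Suppose that $\rho(T_0)>1$. Then the equation $\rho(T_\lambda)=1$ has a unique root $\lambda^*$, which is positive. There is a stationary measure $\on=\mu R_{\lambda^*}$, where $\mu\in\cM^+(\cS)$ satisfies $T_{\lambda^*}\mu=\mu$.
\end{theo}

\begin{theo}\label{th:conv}
Suppose that $B\ge\underline B>0$ and $k\ge\underline k>0$, and that some stationary measure $\on$ has a density in $C(\cS,L^1(\R_+))$. Then there is $\omega>0$ such that every solution of \eqref{eq:pde} with $n_0\neq0$ satisfies
\[
\|n_t-\on\|=O(e^{-\omega t})\qquad\text{as }t\to\infty.
\]
In particular, $\on$ is the only stationary measure.
\end{theo}

\begin{rema}
These statements contain Theorems 1.3 and 1.5 of \cite{Roget}. We have dropped the connectedness and boundary regularity of $\cS$, the irreducibility condition (A4) in the first theorem, and the Lipschitz continuity of $B,D,k$ in the second.
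\end{rema}

\section{Two Properties of Positive Operators}
A positive linear operator $L$ on $C(\cS)$ has norm $\|L1\|_\infty$, so that $\rho(L)=\lim_j\|L^j1\|_\infty^{1/j}$. Our main example is
\begin{equation}\label{eq:L}
L_\lambda g(x)=\int_0^\infty R_\lambda(x,a)\cG[g](x,a)da=r_\lambda(x)g(x)+\int_\cS K_\lambda(x,y)g(y)dy.
\end{equation}
Its adjoint is $T_\lambda$, hence $\rho(L_\lambda)=\rho(T_\lambda)$.

The first lemma is due to Krein and Rutman \cite{KR} and is also used in \cite{Roget}. We include a version of the classical resolvent proof.

\begin{lemm}\label{lem:KR}
Let $L$ be a positive linear operator on $C(\cS)$. There is a probability measure $\mu$ on $\cS$ such that $\langle\mu,Lg\rangle=\rho(L)\langle\mu,g\rangle$ for all $g\in C(\cS)$.
\end{lemm}
\begin{proof}
For $\zeta>\rho(L)$, the operator $Q=(\zeta-L)^{-1}=\sum_{j\ge0}\zeta^{-j-1}L^j$ is positive. Let $f=Q1$ and $M=\max f=f(x_\zeta)$. We have $1\le\zeta f$ and $0\le Lf=\zeta f-1\le(\zeta-1/M)f$. Hence $L^j1\le\zeta M(\zeta-1/M)^j$ for all $j$, which gives $1/M\le\zeta-\rho(L)$. The probability measure defined by $\langle\mu_\zeta,g\rangle=Qg(x_\zeta)/M$ therefore satisfies
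\[
|\langle\mu_\zeta,\zeta g-Lg\rangle|=|g(x_\zeta)|/M\le(\zeta-\rho(L))\|g\|_\infty.
\]
Since $\cS$ is compact, we can take for $\mu$ a weak limit point of $\mu_\zeta$ as $\zeta\downarrow\rho(L)$.
\end{proof}

The second lemma is Kingman's argument.

\begin{lemm}\label{lem:convex}
The function $\lambda\mapsto\rho(L_\lambda)$ is finite and convex on $(-\underline D,\infty)$, and tends to $0$ at infinity.
\end{lemm}
\begin{proof}
Finiteness and the limit follow from $\|L_\lambda1\|_\infty\le\|\cG[1]\|_\infty/(\lambda+\underline D)$. By \eqref{eq:L}, $L_\lambda g(x)$ is the integral of $e^{-\lambda a}g(y)$ against a non-negative measure in $(y,a)$ which depends only on $x$. Let $\lambda=\theta\alpha+(1-\theta)\beta$, with $0<\theta<1$ and $\alpha,\beta>-\underline D$. For $f,g\ge0$, H\"older's inequality gives
\[
L_\lambda(f^\theta g^{1-\theta})\le(L_\alpha f)^\theta(L_\beta g)^{1-\theta}.
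\]
By induction, $L_\lambda^j1\le(L_\alpha^j1)^\theta(L_\beta^j1)^{1-\theta}$. Taking $j$-th roots of the norms, we get
\[
\rho(L_\lambda)\le\rho(L_\alpha)^\theta\rho(L_\beta)^{1-\theta}\le\theta\rho(L_\alpha)+(1-\theta)\rho(L_\beta).\qedhere
\]
\end{proof}

\section{The Linear Dynamics}
Fix $\lambda>0$. Ageing, with death at rate $D+\lambda$, acts on bounded Borel functions on $X$ by
\[
U_tg(x,a)=\frac{R_\lambda(x,a+t)}{R_\lambda(x,a)}\,g(x,a+t).
\]
We have $U_tU_s=U_{t+s}$ and $e^{-(\lambda+\|D\|_\infty)t}\le U_t1\le e^{-\lambda t}$.

Let $(b_t)_{t\ge0}$ be a family in $\cM(\cS)$ such that $\|b_t\|$ is locally bounded and $t\mapsto b_t(A)$ is measurable for each Borel set $A$. We say that a family $(w_t)_{t\ge0}$ in $\cM(X)$ has \emph{birth flux} $(b_t)$ if
\begin{equation}\label{eq:flux}
\langle w_t,g\rangle=\langle w_0,U_tg\rangle+\int_0^t\langle b_s,U_{t-s}g(\cdot,0)\rangle ds
\end{equation}
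for all $t\ge0$ and all bounded Borel $g$. For given $w_0$ and $(b_t)$, this formula defines $(w_t)$. The result is linear in these data, and non-negative when they are.

\begin{lemm}\label{lem:lin}
Let $(n_t)$ be a solution of \eqref{eq:pde} and let $q(t)=\exp\int_0^t(c\|n_s\|-\lambda)ds$. Then $v_t=q(t)n_t$ has birth flux $(\cF[v_t])$.
\end{lemm}
\begin{proof}
For $g\in C_b^{0,1}$, the test function $f_s=q(s)U_{t-s}g$ satisfies $\partial_sf_s+\partial_af_s=(D+c\|n_s\|)f_s$ on $[0,t]$. With this choice, \eqref{eq:weak} becomes \eqref{eq:flux} for $w=v$ and $b=\cF[v]$. This identity between finite measures then holds for all bounded Borel $g$.
\end{proof}

The continuity of the equilibrium is used only in the next lemma.

\begin{lemm}\label{lem:dual}
Under the hypotheses of Theorem \ref{th:conv}, let $\lambda=c\|\on\|$. There is a continuous probability density $h$ on $\cS$ such that $L_\lambda h=h$.
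\end{lemm}
\begin{proof}
By \eqref{eq:F}, the measure $\cF[\on]$ has a continuous density $u>0$. Apply Lemma \ref{lem:lin} to the constant solution $\on$, for which $q=1$, and let $t\to\infty$ in \eqref{eq:flux}. This gives $\on=uR_\lambda$. By \eqref{eq:T}, it follows that $u=Hu$, where $H$ is the positive operator on $C(\cS)$ given by
\[
Hg(x)=r_\lambda(x)g(x)+\int_\cS K_\lambda(y,x)g(y)dy.
\]
The equality $u=Hu$ holds everywhere by continuity. Since $u$ and $K_\lambda$ are positive, it forces $r_\lambda<1$ on $\cS$.

Let $\eta$ be the probability measure given by Lemma \ref{lem:KR} for $H$. Testing it against $u$ shows that $\rho(H)=1$. Thus
\[
(1-r_\lambda)\eta=\Big(\int_\cS K_\lambda(x,y)\eta(dy)\Big)dx.
\]
Dividing by $1-r_\lambda$, we see that $\eta$ has a continuous density $h$. The last identity then reads $L_\lambda h=h$.
\end{proof}

We keep these hypotheses and this $\lambda$ for the rest of the section, and we set
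\[
\kappa=p\,\underline B\,\underline k,\qquad \phi=\int_0^\infty U_\tau\cG[h]\,d\tau,\qquad\gamma=\kappa/\|\phi\|_\infty.
\]
Since $\cG[h]$ is bounded and $\cG[h]\ge\kappa$, the function $\phi$ lies between two positive constants. By \eqref{eq:L}, we have $\phi(\cdot,0)=L_\lambda h=h$.

\begin{prop}\label{prop:decay}
If $(z_t)$ has birth flux $(\cF[z_t])$ and $\langle z_0,\phi\rangle=0$, then
\[
\langle|z_t|,\phi\rangle\le e^{-\gamma t}\langle|z_0|,\phi\rangle\qquad\text{for all }t\ge0.
\]
\end{prop}
\begin{proof}
\textbf{Step 1: a balance identity.} Let $(w_t)$ be any family with a birth flux $(b_t)$. The definition of $\phi$ gives $U_t\phi=\phi-\int_0^tU_\tau\cG[h]d\tau$. Insert this into both terms of \eqref{eq:flux}, with $g=\phi$. By Fubini's theorem,
\begin{align*}
\langle w_t,\phi\rangle=\langle w_0,\phi\rangle&+\int_0^t\langle b_s,h\rangle ds\\
&-\int_0^t\Big(\langle w_0,U_\tau\cG[h]\rangle+\int_0^\tau\big\langle b_s,U_{\tau-s}\cG[h](\cdot,0)\big\rangle ds\Big)d\tau.
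\end{align*}
By \eqref{eq:flux} again, the expression in parentheses is $\langle w_\tau,\cG[h]\rangle=\langle\cF[w_\tau],h\rangle$. So $\langle w_t,\phi\rangle$ is locally Lipschitz in $t$, and
\begin{equation}\label{eq:balance}
\frac{d}{dt}\langle w_t,\phi\rangle=\big\langle b_t-\cF[w_t],h\big\rangle\qquad\text{for almost every }t.
\end{equation}
Taking $w=z$ shows that $\langle z_t,\phi\rangle=0$ for all $t$.

\smallskip\noindent
\textbf{Step 2: a positive majorant.} Now let $(w_t)$ be the family with initial value $|z_0|$ and birth flux $(|\cF[z_t]|)$.\footnote{If $(b_t)$ is measurable, so is $(|b_t|)$: indeed $|b_t|(A)=\sup_f\int_Af\,db_t$, where $f$ runs over a countable dense subset of the unit ball of $C(\cS)$.} Put $E(t)=\langle w_t,\phi\rangle$. The two measures $w_t\pm z_t$ are non-negative by \eqref{eq:flux}, and $\langle w_t\pm z_t,\phi\rangle=E(t)$ by Step 1. Keeping only the mutant births, we have
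\[
\cF[\nu]\ge\kappa\|\nu\|\,\Leb\ge\gamma\langle\nu,\phi\rangle\,\Leb\qquad\text{for all }\nu\in\cM^+(X).
\]
For $\nu=w_t\pm z_t$, this gives $\cF[w_t]\pm\cF[z_t]\ge\gamma E(t)\,\Leb$, that is,
\[
|\cF[z_t]|-\cF[w_t]\le-\gamma E(t)\,\Leb.
\]
As $h$ is a probability density, \eqref{eq:balance} yields $E'\le-\gamma E$ almost everywhere. Therefore $\langle|z_t|,\phi\rangle\le E(t)\le e^{-\gamma t}E(0)$.
\end{proof}

\section{Proof of the Main Results}
\begin{proof}[Proof of Theorem \ref{th:stat}]
By Lemma \ref{lem:convex}, the function $\lambda\mapsto\rho(T_\lambda)$ is convex, hence continuous, and tends to $0$. So it equals $1$ at some $\lambda^*>0$. It cannot equal $1$ at two points, since by convexity it would stay at least $1$ to the right of them.

Apply Lemma \ref{lem:KR} to $L_{\lambda^*}$ to get a non-zero $\mu\in\cM^+(\cS)$ with $T_{\lambda^*}\mu=\mu$. Rescale $\mu$ so that $\on=\mu R_{\lambda^*}$ has mass $\lambda^*/c$. For $f\in C_b^{0,1}$,
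\[
\big\langle\on,\partial_af-(D+\lambda^*)f\big\rangle=\int_\cS\mu(dx)\int_0^\infty\partial_a(R_{\lambda^*}f)\,da=-\langle\mu,f(\cdot,0)\rangle.
\]
On the other hand, $\langle\on,\cG[f(\cdot,0)]\rangle=\langle T_{\lambda^*}\mu,f(\cdot,0)\rangle=\langle\mu,f(\cdot,0)\rangle$. The sum of these two identities is \eqref{eq:stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Take $\lambda=c\|\on\|$, let $q$, $\phi$ and $\gamma$ be as in Section 3, and set
\[
m=\frac{\langle n_0,\phi\rangle}{\langle\on,\phi\rangle}>0,\qquad z_t=q(t)n_t-m\on.
\]
Lemma \ref{lem:lin}, applied to $(n_t)$ and to $\on$, shows that $(z_t)$ has birth flux $(\cF[z_t])$. Also $\langle z_0,\phi\rangle=0$. Since $\inf\phi>0$, Proposition \ref{prop:decay} gives $\|z_t\|=O(e^{-\gamma t})$. Next,
\[
q'(t)=c\,q(t)\|n_t\|-\lambda q(t)=-\lambda\big(q(t)-m\big)+c\langle z_t,1\rangle.
\]
Hence $q(t)-m=O(e^{-\omega t})$ for any $0<\omega<\min(\gamma,\lambda)$. As $m>0$, we conclude that
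\[
\|n_t-\on\|=\frac{\|z_t+(m-q(t))\on\|}{q(t)}=O(e^{-\omega t}).
\]
Every stationary measure is a constant non-zero solution, so it equals $\on$.
\end{proof}

\begin{rema}
When $B\ge\underline B>0$ and $k\ge\underline k>0$, the sufficient condition of \cite{Coville,Roget} for a continuous density also follows quickly. Let $\on=\mu R_{\lambda^*}$ be given by Theorem \ref{th:stat} and write $r=r_{\lambda^*}$. By \eqref{eq:T}, we have $(1-r)\mu\ge\kappa\|\on\|\,\Leb$. So $r<1$ almost everywhere and $1/(1-r)$ is integrable. If $\int_\cS(\max r-r)^{-1}dx=\infty$, with the convention $1/0=\infty$, it follows that $\max r<1$. Then \eqref{eq:T} shows that $\mu$ has a continuous density, and $\on\in C(\cS,L^1(\R_+))$.
\end{rema}

\section{Discussion}
\subsection{Comparison with related literature}
We know of no other proof of the two theorems of \cite{Roget}, but several general methods address the linear convergence step.

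Doeblin's argument treats measure solutions of the conservative renewal equation \cite{Gabriel}. It was extended to non-conservative semigroups in \cite{BCG,CG}. To follow this route, one constructs the solution semigroup, checks a minorisation and a condition controlling the ratio of the masses issued from different states, and applies an ergodic theorem. The lower bound on $\cF$ in Proposition \ref{prop:decay} is a minorisation of the same type. It acts directly on the birth flux, so neither the solution semigroup nor an ergodic theorem is required. These ergodic theorems also do not give Theorem \ref{th:stat} when the equilibrium has a singular part, since solutions with a density cannot converge to it in total variation.

Spectral methods for measure solutions are developed in \cite{FDG} and \cite{DFGM}. The first assumes that the birth states of the second generation have a density, which clonal births prevent. The second proves quasi-compactness in the flat norm for a model on the half-line with Lipschitz coefficients.

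\subsection{More general birth laws}
The proof of Theorem \ref{th:stat} does not use the splitting into clonal and mutant births. It applies unchanged to
\[
\cG[g](x,a)=B(x,a)\int_\cS g(y)\,\Gamma(x,a,dy),
\]
where $\Gamma$ is any weakly continuous probability kernel and $T_\lambda\mu=\cF[\mu R_\lambda]$. This gives stationary measures in the setting of \cite[Section 5.2]{Roget}, where the continuity and monotonicity of the spectral radius were the obstacle. In contrast, Lemma \ref{lem:dual} relies on the strict inequality $r_\lambda<1$, and our argument does not address convergence towards singular equilibria.

\end{document}
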